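\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal rates for an expanding domain]
{Optimal rates in the vanishing viscosity limit for an expanding domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 76D05; Secondary 35Q30, 35Q31, 76D10}
\keywords{Vanishing viscosity limit, expanding domain, boundary layer}

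\begin{abstract}
We determine the rate at which viscous flow in a domain dilated by a factor $R$ approaches Euler flow in $\R^d$, as $R\to\infty$ and the viscosity $\nu$ vanishes. For smooth data in each class considered by Kelliher, Lopes Filho and Nussenzveig Lopes, the error in the energy norm is bounded above and below by multiples of $\nu+|m|\nu^{1/4}R^{-1/2}+R^{-\alpha}$. Here $m$ is the total vorticity and $\alpha\ge d/2$ is set by the leading multipole of the flow. When $m\ne0$ we replace their disk by any bounded simply connected domain, adding to the limit a stationary image flow that cannot be omitted. For analytic boundaries we also treat planar vorticity in $L^p$, $p>2$. No relation between $\nu$ and $R$ is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:Intro}

\noindent In \cite{KLN}, Kelliher, Lopes Filho and Nussenzveig Lopes proved that a receding boundary does not obstruct the vanishing viscosity limit. If a bounded $C^2$ domain is dilated by a factor $R$, the Navier-Stokes flow in it stays within $C(\nu+R^{-a})$ of a smooth Euler flow in the whole space, in the energy norm. Their exponent is $a=1$ for planar flows with zero total vorticity, $a=1/3$ for other planar flows provided that the domain is a disk, and $a=1/2$ in three dimensions. For velocities in $C^s$, $1<s<2$, they have $\nu^{1/2}$ in place of $\nu$. Their work grew out of the small obstacle limit of \cite{ILN} and the large domain limit of \cite{K}.

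Two problems are raised at the end of \cite{KLN}: to remove the restriction to the disk, and to allow compactly supported vorticity in $L^p$, $p>2$. Here we find the exact order of the error in all three cases, solve the first problem, and solve the second for domains with analytic boundary.

More precisely, let $\Omega\subset\R^d$, $d=2$ or $3$, be a bounded domain containing the origin, and put $\Omega_R=R\Omega$. We assume no regularity of $\partial\Omega$ unless we say so. Let $H(\Omega_R)$ and $V(\Omega_R)$ be the closures in $L^2$ and $H^1$ of the divergence-free fields in $C_c^\infty(\Omega_R)$. Let $P_R$ be restriction to $\Omega_R$ followed by orthogonal projection onto $H(\Omega_R)$. We compare the solution $u$ of
\[
(E)\qquad \partial_tu+u\cdot\nabla u+\nabla p=0,\quad \dv u=0\ \text{ in }\R^d,\quad u(0)=u_0,
\]
with a solution $v=u^{\nu,R}$ of
\[
(NS)\qquad
\begin{cases}
\partial_tv+v\cdot\nabla v+\nabla p^{\nu,R}=\nu\Delta v,\quad \dv v=0&\text{in }\Omega_R,\\
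v=0&\text{on }\partial\Omega_R,\\
v(0)=u_0^{\nu,R}\in H(\Omega_R).
\end{cases}
\]
Here $v$ is any Leray-Hopf solution, and $0<\nu\le1$ throughout.

We write $\omega=\omega(u)$ for the vorticity. We set $m=\int\omega(u_0)$ if $d=2$, and $m=0$ if $d=3$.

\begin{definition}[Classes of data]\label{D:Data}
Let $u_0\in C^s(\R^d)$, with $s>1$ not an integer, be divergence-free, vanish at infinity, and have compactly supported vorticity. We distinguish three cases:
\begin{enumerate}
\item[I.] $d=2$ and $m=0$;
\item[II.] $d=2$, $m\neq0$, and $\Omega$ is simply connected;
\item[III.] $d=3$.
\end{enumerate}
\end{definition}

Fix $T>0$, smaller than the lifespan of $u$ if $d=3$. Then $u\in L^\infty([0,T];C^s)$, see \cite{C98}, and $\omega(t)$ is supported in a fixed ball $B_L$ for $t\le T$. Let $K(x)=x^\perp/(2\pi|x|^2)$. Outside $B_L$ the field $u-mK$ is the gradient of a harmonic function and has no flux. It therefore has a multipole expansion
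\begin{equation}\label{e:multipole}
u-mK=\sum_{n\ge1}\nabla\phi_n,
\end{equation}
where $\phi_n(t,\cdot)$ is harmonic and homogeneous of degree $2-d-n$. Let $N$ be the least $n$ for which $\phi_n$ does not vanish for all $t\in[0,T]$, and set
\[
\alpha=\frac d2+N-1,\qquad \beta=\frac12\min\{s,2\}.
\]
If there is no such $n$ we read $R^{-\alpha}$ as $0$. We have $N=1$ exactly when the impulse ($\int x\,\omega$ if $d=2$, and $\int x\times\omega$ if $d=3$) is nonzero.

In Case II the boundary remains visible however far away it is. Let $f\colon\DD\to\Omega$ be a conformal map of the unit disk onto $\Omega$ with $f(0)=0$, and define
\[
g=-\log|f^{-1}|,\qquad h=-\frac1{2\pi}\nabla^\perp\big(g+\log|x|\big),\qquad h_R(x)=\frac1R\,h\Big(\frac xR\Big).
\]
Thus $h_R$ is the classical image flow of a unit point vortex at the origin of $\Omega_R$. It is $O(1/R)$ on compact sets, but $\norm{h_R}_{L^2(\Omega_R)}=\norm{h}_{L^2(\Omega)}$. It vanishes if and only if $\Omega$ is a disk centered at the origin. Terms with a factor $m$ being absent in Cases I and III, we put $\bar u=u+mh_R$ and
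\[
\Err=\sup_{0\le t\le T}\norm{u^{\nu,R}(t)-\bar u(t)}_{L^2(\Omega_R)},\qquad
F=\norm{u_0^{\nu,R}-\bar u(0)}_{L^2(\Omega_R)}.
\]
In every situation treated in \cite{KLN} we have $\bar u=u$.

Our main results are the following. Constants depend only on $s$, $T$, $\Omega$ and $u_0$, and so does the meaning of ``sufficiently large $R$''.

\begin{theorem}\label{T:Upper}
For all sufficiently large $R$:
\begin{enumerate}
\item in Cases I and III,
\[ \Err\le C\big(F+\nu^\beta+R^{-\alpha}\big); \]
\item in Case II,
\[ \Err\le C\big(F+\nu^\beta+\nu^{1/8}R^{-1/4}+R^{-1/3}\big); \]
\item in Case II, if $\partial\Omega$ is $C^2$ or $\Omega$ is convex,
\[ \Err\le C\big(F+\nu^\beta+\nu^{1/4}R^{-1/2}+R^{-1}\big). \]
\end{enumerate}
If $u_0^{\nu,R}=P_Ru_0$ then $F\le CR^{-\alpha}$, and $F$ may be dropped from these bounds.
\end{theorem}

\begin{theorem}\label{T:Sharp}
Let $s>2$, $u_0\ne0$ and $u_0^{\nu,R}=P_Ru_0$. In Case II assume either that $\Omega$ is a disk centered at the origin, or that $\partial\Omega$ is $C^2$ and $N=1$. Then for all sufficiently large $R$,
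\[
C^{-1}\Err\le \nu+|m|\,\nu^{1/4}R^{-1/2}+R^{-\alpha}\le C\,\Err .
\]
\end{theorem}

By Young's inequality, $\nu^{1/4}R^{-1/2}$ is at most $\nu+R^{-2/3}$ and at most $\nu^{1/2}+R^{-1}$, and neither power of $R$ can be improved. The best exponents valid for all data in the three settings of \cite{KLN} are therefore as follows.
\[
\begin{array}{l|ccc}
 &\text{I}&\text{II (disk)}&\text{III}\\ \hline
\text{exponent $a$ in \cite{KLN}}&1&1/3&1/2\\
\text{best $a$ in a bound }C(\nu+R^{-a})&1&2/3&3/2\\
\text{best $a$ in a bound }C(\nu^{1/2}+R^{-a})&1&1&3/2
\end{array}
\]

Theorem~\ref{T:Upper}(2) and the properties of $h_R$ settle the role of the disk.

\begin{cor}\label{C:Disk}
In Case II let $\nu\to0$, $R\to\infty$ and $F\to0$. Then $u^{\nu,R}\to u$ in $L^\infty([0,T];L^2_{loc}(\R^2))$, while
\[
\norm{u^{\nu,R}(t)-u(t)}_{L^2(\Omega_R)}\to|m|\,\norm{h}_{L^2(\Omega)}
\]
uniformly on $[0,T]$. This limit is positive unless $\Omega$ is a disk centered at the origin.
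\end{cor}

Our last theorem concerns rough vorticity.

\begin{theorem}\label{T:Lp}
Let $\Omega\subset\R^2$ be bounded by an analytic Jordan curve. Let $\omega_0\in L^p$, $2<p\le\infty$, have compact support, and let $u_0=K*\omega_0$, $u_0^{\nu,R}=P_Ru_0$ and $T>0$.
\begin{enumerate}
\item Every sequence with $\nu\to0$ and $R\to\infty$ has a subsequence along which $\Err\to0$, for some weak solution $u$ of $(E)$ with vorticity in $L^\infty([0,T];L^1\cap L^p)$.
\item For each fixed sufficiently large $R$, every sequence $\nu\to0$ has a subsequence along which $u^{\nu,R}$ converges in $L^\infty([0,T];L^2(\Omega_R))$ to a weak solution of the Euler equations in $\Omega_R$, with initial velocity $P_Ru_0$ and vorticity in $L^\infty([0,T];L^p)$.
\end{enumerate}
If $p=\infty$ there is no need to pass to subsequences.
\end{theorem}

For $p=\infty$, part (1) needs no regularity of the boundary; see Proposition~\ref{P:Yud}.

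The proof of Theorem~\ref{T:Upper} is an energy argument with a corrected Euler flow, as in \cite{Kato,ILN,KLN}. We cut off the multipole part of the flow at scale $R$. Separately, we cut off the circulating part in a layer whose width varies along the boundary, and which is as thin as viscosity and a uniform Lipschitz bound permit. The term $R^{-1}$ that this layer contributes to part (3) corresponds to the bound of Vasseur and Yang \cite{VY1,VY2} on layer separation by the cube of the slip velocity. Without boundaries, rates of the type $\nu^{s/2}$ are due to Abidi and Danchin \cite{AD} and Masmoudi \cite{Mas}.

Theorem~\ref{T:Lp} and the disk case of Theorem~\ref{T:Sharp} require control of the boundary layer itself. They belong to a line of work on fixed domains and short times. It starts with Sammartino and Caflisch \cite{SC} for analytic data and Maekawa \cite{Mae} for vorticity supported away from the boundary of a half-plane; see also \cite{KVW,WW}. The closest results are those of Bardos, Nguyen, Nguyen and Titi \cite{BNNT}, for analytic domains and $H^5$ data that vanish on the boundary and are analytic near it, and the half-plane results for bounded vorticity \cite{HWYZ} and for a point vortex \cite{WYZ}. Interior $L^p$ bounds on the vorticity are obtained in \cite{BLN}, conditionally on a bound for the velocity. These results do not cover our data, which may have unbounded vorticity, slip at the boundary, and concentrate as $R\to\infty$ once the domain is rescaled. We give a self-contained proof. It takes from \cite{Mae} the combination of tangential analyticity with Gaussian weights, from \cite{WWZ,FTZ} the use of energy estimates on both velocity and vorticity, and from \cite{C04} a radius of analyticity driven by the solution.

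This paper is organized as follows. Section~\ref{S:Prelim} collects notation and standard facts. In Section~\ref{S:Approx} we define an approximate solution and state its properties. We use them in Section~\ref{S:Energy} to prove Theorem~\ref{T:Upper}, and verify them in Section~\ref{S:Estimates}. Section~\ref{S:Lower} contains the lower bounds. In Section~\ref{S:Layer} we construct the boundary layer, and in Section~\ref{S:Transport} we prove Theorem~\ref{T:Lp} and finish the proof of Theorem~\ref{T:Sharp}. Section~\ref{S:Comments} lists what remains open.

\section{Preliminaries}\label{S:Prelim}

\noindent The letters $C$ and $c$ denote positive constants independent of $\nu$ and $R$. An unmarked norm is the $L^2$ norm on the fluid domain. Replacing $\Omega$ by a dilate changes $R$ by a constant factor, so we assume that $B_4\subset\Omega$. We write $\Gamma_R(\ell)=\{x\in\Omega_R:\dist(x,\partial\Omega_R)<\ell\}$. We fix a smooth $\chi\colon\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

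In two dimensions $x^\perp=(-x_2,x_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$, and $\omega\times u$ means $\omega u^\perp$. In either dimension $u\cdot\nabla u=\omega\times u+\nabla|u|^2/2$. By the Biot-Savart law, $-\partial_tu$ is the whole-space Leray projection of the bounded, compactly supported field $\omega\times u$. In particular,
\begin{equation}\label{e:rot}
\partial_tu+\omega\times u=-\nabla q,\qquad \nabla q\in L^\infty([0,T];L^2(\R^d)).
\end{equation}

\begin{lemma}\label{L:Decay}
For $|x|\ge2L$, $t\le T$ and $j\le2$,
\begin{gather*}
|\nabla^j(u-mK)|+|\nabla^j\partial_tu|\le C|x|^{-\alpha-d/2-j},\\
|u-mK-\nabla\phi_N|\le C|x|^{-\alpha-d/2-1}.
\end{gather*}
\end{lemma}

\begin{proof}
Both $u$ and $\partial_tu$ are bounded on the sphere $|x|=3L/2$, which is at a positive distance from the support of $\omega$. The components of $u-mK$, and their difference quotients in time, are harmonic outside $B_L$. By \eqref{e:multipole} their expansions in homogeneous harmonic functions contain only degrees at most $1-d-N=-\alpha-d/2$. Bound the coefficients by the values on the sphere and sum the series.
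\end{proof}

For simply connected $\Omega\subset\R^2$ we use Koebe's estimates \cite[Chapter 1]{P}: for $x'\in\DD$,
\begin{equation}\label{e:Koebe}
\dist(f(x'),\partial\Omega)\ge\tfrac14(1-|x'|)|f'(x')|,\qquad |f'(x')|\ge\tfrac18|f'(0)|(1-|x'|).
\end{equation}
If $\partial\Omega$ is $C^2$ then $c\le|f'|\le C$ by \cite[Theorem 3.5]{P}. If $\Omega$ is convex then $|f'|\ge|f'(0)|/4$; see \cite[Chapter 2]{D}.

Let $g_R=g(\cdot/R)$, so that $K+h_R=-\frac1{2\pi}\nabla^\perp g_R$. Let $\sigma$ be the velocity of a smooth radial vorticity of integral one supported in $B_1$; then $\sigma=K$ outside $B_1$. By conformal invariance $\int_{\{g_R<\epsilon\}}|\nabla g_R|^2=2\pi\epsilon$. Hence $h_R\in L^2(\Omega_R)$, and replacing $g_R$ by $(g_R-\epsilon)_+$ shows that $\sigma+h_R\in H(\Omega_R)$. Since $h_R$ is curl-free it is a gradient, and therefore
\begin{equation}\label{e:Psigma}
P_Rh_R=0,\qquad P_R\sigma=\sigma+h_R,\qquad \bar u-P_Ru=(I-P_R)(u-m\sigma).
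\end{equation}
The last identity holds trivially in Cases I and III.

\section{Approximate solution to the Euler equations}\label{S:Approx}

\noindent Put $u'=u-mK$, and for $|x|\ge2L$ define the antisymmetric matrix
\[
\Psi_{ij}(x)=\int_1^\infty\lambda^{d-2}\big(x_iu'_j(\lambda x)-x_ju'_i(\lambda x)\big)\,d\lambda .
\]
The integral converges by Lemma~\ref{L:Decay}. Since $\dv u'=0$,
\[
\sum_j\partial_j\Psi_{ij}=-\int_1^\infty\partial_\lambda\big(\lambda^{d-1}u_i'(\lambda x)\big)\,d\lambda=u'_i .
\]
For $R\ge2L$ we define the first corrector by
\[
(z_1)_i=\sum_j\partial_j\big((1-\chi(|x|/R))\Psi_{ij}\big).
\]
It is divergence-free, vanishes in $B_R$, and equals $u'$ outside $B_{2R}$.

The second corrector is needed only in Case II. Let $\varrho$ be a regularized distance to $\partial\Omega_R$, as in \cite[Chapter VI, Theorem 2]{S}. It is smooth in $\Omega_R$, comparable to $\dist(\cdot,\partial\Omega_R)$, and satisfies $|\nabla^j\varrho|\le C_j\varrho^{1-j}$, with constants independent of the domain. Set
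\[
\theta=\chi\Big(\frac{\varrho^2}{\nu+g_R}\Big)\ \text{ in }\Omega_R\setminus B_{2R},\qquad\theta=0\ \text{ in }B_{2R}.
\]
We have $g_R\le C$ outside $B_{2R}$ and $\varrho\ge cR$ in $B_{3R}$. So for large $R$ the function $\theta$ vanishes in $B_{3R}$ and is smooth. Define
\[
z_2=-\frac m{2\pi}\nabla^\perp(\theta g_R),\qquad u^R=\bar u-z_1-z_2 .
\]
Then $u^R$ is divergence-free, and
\begin{equation}\label{e:outer}
u^R=-\frac m{2\pi}\nabla^\perp\big((1-\theta)g_R\big)\quad\text{in }\Omega_R\setminus B_{2R}.
\end{equation}
In particular $u^R=0$ in $\Gamma_R(c\sqrt\nu)$.

Let $\Lambda$ denote $R^{-\alpha}$, $\nu^{1/8}R^{-1/4}+R^{-1/3}$, or $\nu^{1/4}R^{-1/2}+R^{-1}$, in parts (1), (2) and (3) of Theorem~\ref{T:Upper} respectively. The following estimates are proved in Section~\ref{S:Estimates}.

\begin{prop}\label{P:Approx}
For all sufficiently large $R$, uniformly on $[0,T]$,
\begin{enumerate}
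\item $\norm{u^R}_{L^\infty}+\norm{\nabla u^R}_{L^\infty}\le C$,
\item $\norm{u^R-\bar u}+\sqrt\nu\,\norm{\omega(u^R)-\omega}\le C\Lambda$,
\item $\norm{P_R(\partial_tu^R+u^R\cdot\nabla u^R)}\le C\Lambda$,
\item $\norm{\bar u-P_Ru}\le CR^{-\alpha}$.
\end{enumerate}
\end{prop}

\section{Energy argument}\label{S:Energy}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:Upper}}]
Let $W=v-u^R$. The field $u^R$ is Lipschitz in space and compactly supported in $\Omega_R$, and $\partial_tu^R\in L^\infty([0,T];L^2)$. It is thus an admissible test function for $(NS)$. Combining the weak formulation with the energy inequality for $v$ gives
\[
\frac12\norm{W(t)}^2+\nu\int_0^t\norm{\nabla W}^2\le\frac12\norm{W(0)}^2+\int_0^t(I_1+I_2+I_3),
\]
where
\begin{gather*}
I_1=-\nu\int\nabla u^R:\nabla W=-\nu\int\omega(u^R)\cdot\omega(W),\\
I_2=-\int(W\cdot\nabla u^R)\cdot W,\qquad
I_3=-\int(\partial_tu^R+u^R\cdot\nabla u^R)\cdot W.
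\end{gather*}
By Proposition~\ref{P:Approx}, $|I_2|\le C\norm W^2$ and $|I_3|\le C\Lambda\norm W$.

Let $\tilde\omega$ be a mollification of $\omega$ at scale $\sqrt\nu$. Since $\omega$ has compact support and H\"older exponent $2\beta-1$, we have $\norm{\omega-\tilde\omega}\le C\nu^{\beta-1/2}$ and $\norm{\nabla\tilde\omega}\le C\nu^{\beta-1}$. We write $\omega(u^R)=\tilde\omega+(\omega(u^R)-\tilde\omega)$ and integrate by parts in the first term, obtaining
\[
|I_1|\le C\nu^\beta\norm W+C(\nu^\beta+\Lambda)\sqrt\nu\,\norm{\nabla W}.
\]
As $\norm{W(0)}\le F+C\Lambda$, Young's inequality and Gronwall's lemma yield
\begin{equation}\label{e:energy}
\sup_{t\le T}\norm{W}^2+\nu\int_0^T\norm{\nabla W}^2\le C(F+\nu^\beta+\Lambda)^2 .
\end{equation}
The bounds on $\Err$ follow from inequality (2) of the proposition, and the bound on $F$ is inequality (4) at $t=0$.
\end{proof}

The argument extends to bounded vorticity, with a loss in the exponent of the kind found by Chemin \cite{C96} in the whole plane.

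\begin{prop}\label{P:Yud}
In Cases I and II, replace the hypothesis $u_0\in C^s$ by $\omega(u_0)\in L^\infty$, and let $u$ be the Yudovich solution. If $F\le1$ and $R$ is sufficiently large, then $\Err\le C(F+\nu+R^{-1})^c$.
\end{prop}

\begin{proof}
Let a subscript $\ell$ denote convolution with a radial mollifier of radius $\ell\le1/2$. By the mean value property $u_\ell=u$ outside $B_{L+1}$, so we may keep $z_1,z_2$ and replace $u^R$ by $u^R+u_\ell-u$. Since $u$ is log-Lipschitz, $\norm{\nabla u_\ell}_{L^\infty}\le C\log(1/\ell)$. For the same reason $u_\ell-u$ and $\omega_\ell\times u_\ell-(\omega\times u)_\ell$ are $O(\ell^{1/2})$ in $L^2$. The proof of Proposition~\ref{P:Approx} then gives (1)--(3) with Lipschitz constant $C\log(1/\ell)$, with $\omega_\ell$ for $\omega$, and with $\Lambda+\ell^{1/2}$ for $\Lambda$.

In two dimensions the energy argument can be started at any time $t_0$. Put $S=\norm{(v-\bar u)(t_0)}+\nu^{1/2}+\Lambda$. Bounding $I_1$ by the Cauchy-Schwarz inequality, we get
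\[
\norm{(v-\bar u)(t)}\le C\ell^{-C_0(t-t_0)}(S+\ell^{1/2}).
\]
If $S$ is bounded by a constant we may take $\ell=cS^2$, and the right side is at most $CS^{1/2}$ for $t-t_0\le1/(4C_0)$. Finitely many such steps cover $[0,T]$.
\end{proof}

\section{Estimates on the approximate solution}\label{S:Estimates}

\begin{proof}[\textbf{Proof of Proposition~\ref{P:Approx}}]
By Lemma~\ref{L:Decay}, the fields $z_1$, $\nabla z_1$ and $\partial_tz_1$ are $O(|x|^{-\alpha-d/2})$, and they vanish in $B_R$. So they are bounded, and
\begin{equation}\label{e:z1}
\norm{z_1}+\norm{\nabla z_1}+\norm{\partial_tz_1}\le CR^{-\alpha}\le C\Lambda .
\end{equation}

We turn to $z_2$. Each point of $\Omega_R\setminus B_{2R}$ is the center of a disk of radius $c\varrho$ in which $g_R$ is positive and harmonic. Hence $|\nabla^jg_R|\le Cg_R\varrho^{-j}$ at such points, and by the chain rule $|\nabla^j\theta|\le C\varrho^{-j}$, for $j\le2$. By \eqref{e:outer}, outside $B_{2R}$ the field $u^R$ is supported where $\varrho^2\ge\nu+g_R$, and there
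\begin{equation}\label{e:uRpt}
|u^R|\le C\frac{g_R}\varrho\le C\min\{1,\varrho\},\qquad|\nabla u^R|\le C\frac{g_R}{\varrho^2}\le C .
\end{equation}
The field $z_2$ is supported in
\[
\Sigma=\{x\in\Omega_R\setminus B_{2R}:\varrho^2\le2(\nu+g_R)\}.
\]
Its vorticity is $O(g_R/\varrho^2)$, and it vanishes where $\varrho^2<\nu+g_R$ because $g_R$ is harmonic. Consequently
\begin{equation}\label{e:z2}
|z_2|+(\sqrt\nu+|u^R|)\,|\omega(z_2)|\le C\frac{g_R}\varrho\,\mathbf 1_\Sigma .
\end{equation}

We claim that the right side of \eqref{e:z2} has $L^2$ norm at most $C\Lambda$. Substitute $x=Rf(x')$, let $\Sigma'\subset\DD$ correspond to $\Sigma$, and put $\tau=1-|x'|$. On $\Sigma'$ we have $|x'|\ge c$, so $g_R\le C\tau$. Also $\varrho\ge cR\tau|f'|$ by \eqref{e:Koebe}. Since $dx=R^2|f'|^2dx'$, it follows that
\[
\int_\Sigma\frac{g_R^2}{\varrho^2}\,dx\le C|\Sigma'|,\qquad\text{and}\qquad R^2\tau^2|f'|^2\le C(\nu+\tau)\ \text{ on }\Sigma'.
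\]
If $\partial\Omega$ is $C^2$ or $\Omega$ is convex then $|f'|\ge c$, so $\tau\le C(\nu^{1/2}R^{-1}+R^{-2})$ on $\Sigma'$. In general $|f'|\ge c\tau$, so $\tau\le C(\nu^{1/4}R^{-1/2}+R^{-2/3})$ on $\Sigma'$. In both cases $|\Sigma'|\le C\Lambda^2$, which proves the claim.

\smallskip\noindent\textbf{Inequality 1}: In $B_{2R}$ we have $u^R=u+mh_R-z_1$ and $|h_R|+|\nabla h_R|\le C/R$. Outside $B_{2R}$ we use \eqref{e:uRpt}.

\smallskip\noindent\textbf{Inequality 2}: This follows from \eqref{e:z1}, \eqref{e:z2} and the claim.

\smallskip\noindent\textbf{Inequality 3}: On the support of $\omega$ we have $u^R=u+mh_R$. So by \eqref{e:rot},
\[
\partial_tu^R+\omega(u^R)\times u^R=-\nabla q-\partial_tz_1+m\,\omega\times h_R-\omega(z_1+z_2)\times u^R .
\]
The projection $P_R$ annihilates $\nabla q$ and $\nabla|u^R|^2$. The term containing $h_R$ has norm at most $C|m|/R\le C\Lambda$. The other two are bounded using \eqref{e:z1} and \eqref{e:z2}.

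\smallskip\noindent\textbf{Inequality 4}: The field $u-m\sigma-z_1$ is divergence-free and vanishes outside $B_{2R}$, so it lies in $H(\Omega_R)$. By \eqref{e:Psigma}, $\norm{\bar u-P_Ru}\le\norm{z_1}$.
\end{proof}

\section{Lower bounds}\label{S:Lower}

\noindent We treat the three terms in Theorem~\ref{T:Sharp} separately. Throughout, $R$ is sufficiently large.

\begin{lemma}\label{L:LowR}
$\Err\ge cR^{-\alpha}$.
\end{lemma}

\begin{proof}
We may assume that $N$ is finite. Fix $t$ with $\phi_N(t)\ne0$, and let $Q=(1-\chi(|x|))\phi_N(t)$ and $Q_R=Q(\cdot/R)$. The field $u-m\sigma$ is divergence-free and $O(|x|^{-d})$, so it is orthogonal to $\nabla Q_R$ in $L^2(\R^d)$. The field $v-\bar u+(u-m\sigma)$ lies in $H(\Omega_R)$, so it is orthogonal to $\nabla Q_R$ in $L^2(\Omega_R)$. With Lemma~\ref{L:Decay} this gives
\begin{align*}
\int_{\Omega_R}(v-\bar u)\cdot\nabla Q_R&=\int_{\R^d\setminus\Omega_R}(u-m\sigma)\cdot\nabla Q_R\\
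&=R^{d/2-1-\alpha}\Big(\int_{\R^d\setminus\Omega}|\nabla\phi_N|^2+O(R^{-1})\Big).
\end{align*}
The last integral is positive, and $\norm{\nabla Q_R}\le CR^{d/2-1}$.
\end{proof}

\begin{lemma}\label{L:Lownu}
If $s>2$ and $u_0\neq0$ then $e:=\sup_{t\le T}\norm{v-u}_{L^2(B_{L+1})}\ge c\nu$.
\end{lemma}

\begin{proof}
The field $\Delta u_0$ is continuous, divergence-free and supported in $B_L$. It is nonzero by Liouville's theorem. Mollifying it gives a divergence-free $\varphi\in C_c^\infty(B_{L+1})$ with $\int u_0\cdot\Delta\varphi>0$. Fix $t_0\le T$ with $\int_0^{t_0}\!\int u\cdot\Delta\varphi>0$. Subtracting the weak forms of $(NS)$ and $(E)$,
\[
\nu\int_0^{t_0}\!\!\int v\cdot\Delta\varphi=\Big[\int(v-u)\cdot\varphi\Big]_0^{t_0}-\int_0^{t_0}\!\!\int(v\otimes v-u\otimes u):\nabla\varphi .
\]
Hence $\nu\le C(e+e^2)$, and the lemma follows because $\nu\le1$.
\end{proof}

\begin{lemma}\label{L:LowBL}
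In Case II let $\partial\Omega$ be $C^2$, and suppose that
\begin{equation}\label{e:diss}
\nu\int_0^T\norm{\nabla v}^2_{L^2(\Gamma_R(c_0\sqrt\nu))}\le C_0\,\nu^{1/2}R^{-1}.
\end{equation}
Then $\Err\ge c\,\nu^{1/4}R^{-1/2}$, where $c$ also depends on $c_0$ and $C_0$.
\end{lemma}

\begin{proof}
Since $|f'|\le C$ we have $|\nabla g|\ge c$. By Lemma~\ref{L:Decay}, $|\bar u|\ge c/R$ in $\Gamma_R(1)$. Let $\ell=\lambda\sqrt\nu$ with $\lambda\le\min\{c_0,1\}$. As $\Gamma_R(\ell)$ has area at least $cR\ell$, at all times
\[
\norm{\bar u}_{L^2(\Gamma_R(\ell))}\ge c\lambda^{1/2}\nu^{1/4}R^{-1/2}.
\]
By \eqref{e:diss} and Poincar\'e's inequality along the normals to the boundary, at some time
\[
\norm{v}_{L^2(\Gamma_R(\ell))}\le C\ell\norm{\nabla v}_{L^2(\Gamma_R(\ell))}\le C\lambda\,\nu^{1/4}R^{-1/2}.
\]
It remains to fix $\lambda$ small.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:Sharp}, except for the disk with $m\ne0$, $N>1$}]
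The upper bounds on $\Err$ are in Theorem~\ref{T:Upper}. In Cases I and III the lower bound follows from Lemmas~\ref{L:LowR} and~\ref{L:Lownu}.

In Case II with $N=1$ these lemmas give $R^{-1}\le C\Err$ and $\nu\le C(\Err+R^{-1})$. This suffices if $\nu^{1/4}R^{-1/2}\le\nu+R^{-1}$. Otherwise the right side of \eqref{e:energy} is at most $C\nu^{1/2}R^{-1}$. Since $W=v$ in $\Gamma_R(c\sqrt\nu)$, Lemma~\ref{L:LowBL} applies.
\end{proof}

\section{Boundary layer in an analytic domain}\label{S:Layer}

\noindent In this section and the next, $d=2$ and $\partial\Omega$ is an analytic Jordan curve. Then $f$ extends conformally to a neighborhood of $\overline\DD$. We regard $r=|f^{-1}(x)|$ as a function on $\Omega$, and fix a smooth $\eta=\eta(r)$ with values in $[0,1]$, equal to $0$ for $r\le1/2$ and to $1$ for $r\ge3/4$. We construct the layer produced by a weak irrotational outer flow in $\Omega$, at viscosity $\eps^2$ and for times $0\le t\le1$.

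\begin{prop}\label{P:Layer}
There are constants $\delta_*,c,C>0$, depending only on $\Omega$, with the following property. Let $0<\eps\le1/10$ and $0<\delta\le\delta_*$. Let $\psi(t,\cdot)$ be harmonic in $\{r>1/4\}$ and vanish on $\partial\Omega$. Assume that $|\psi|+|\partial_t\psi|\le\delta$ in $\{r\ge1/3\}$, and put $U=\nabla^\perp\psi$.

Then there is $w\in C([0,1];H(\Omega))\cap L^2([0,1];H^1)$, with $w(0)=0$ and $w=-U$ on $\partial\Omega$, such that $\zeta=\omega(w)$ and $\tilde v=U+w$ satisfy
\begin{equation}\label{e:model}
\frac d{dt}\int w\cdot\varphi+\int\zeta\,\big(\eta\,\tilde v^\perp\cdot\varphi+\eps^2\omega(\varphi)\big)=0\quad\text{for all }\varphi\in V(\Omega),
\end{equation}
and
\begin{gather*}
\sup_{t\le1}\norm w^2+\eps^2\int_0^1\norm{\nabla w}^2\le C\eps\delta^2,\\
\int_0^1\norm w_{L^\infty}^2\le C\delta^2,\qquad\sup_{t\le1}\norm{(1-\eta)\zeta}\le Ce^{-c/\eps^2}.
\end{gather*}
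\end{prop}

\begin{proof}
\textbf{Step 1: transfer to the disk.} Compose all stream functions with $f$. The norms in the statement are replaced by equivalent ones. The Dirichlet integral is conformally invariant, so \eqref{e:model} becomes
\begin{equation}\label{e:modelD}
\frac d{dt}\int_\DD w\cdot\varphi+\int_\DD a\zeta\,\big(\eta\,\tilde v^\perp\cdot\varphi+\eps^2\omega(\varphi)\big)=0,\qquad a=|f'|^{-2}\ge c.
\end{equation}
We now work in $\DD$, with polar coordinates $(r,\vartheta)$, and set $y=1-r^2$ and $Y=y/\eps$. A subscript $k$ denotes the part of a function proportional to $e^{\mathrm{i}k\vartheta}$. For vector fields this refers to the polar components, which we mark by superscripts $r$ and $\vartheta$. Distinct modes are orthogonal in $L^2$ and in $H^1$, with any radial weight. Let $\ang k=1+|k|$.

Since $1/f'$ is holomorphic in a larger disk, $\norm{a_k}_{C^1}\le Ce^{-c_1|k|}$ for some $c_1>0$. The mode $\psi_k$ is a multiple of $(r^{-|k|}-r^{|k|})e^{\mathrm{i}k\vartheta}$, or of $\log r$ if $k=0$. So for $r\ge1/2$ and $j\le2$,
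\[
|\nabla^j\psi_k|+|\nabla^j\partial_t\psi_k|\le C\delta\ang k^j(2/3)^{|k|}\le C\ang{k}^{-1}\delta_k,\qquad\delta_k:=\delta e^{-|k|/3}.
\]
For $\ell\le\eps$ let $b^\ell=\nabla^\perp(\chi(y/\ell)\psi)$. This field equals $U$ near $\partial\DD$, and
\begin{equation}\label{e:b}
|b_k^\ell|+\ell|\nabla b_k^\ell|+|\partial_tb^\ell_k|\le C\delta_k\mathbf 1_{\{y\le2\ell\}}.
\end{equation}
We put $b=b^\eps$ and $W=w+b$. Then $W$ vanishes on $\partial\DD$, and $\tilde v=(U-b)+W$.

\smallskip\noindent\textbf{Step 2: approximation.} Let $\Pi_n$ be the projection onto the modes $|k|\le n$. Replace $\psi$ by $\Pi_n\psi$. We seek $W(t)\in\Pi_nV(\DD)$ such that \eqref{e:modelD} holds for $\varphi\in\Pi_nV(\DD)$ and $w(0)=-b^{\eps/n}(0)$. Note that $W(0)\in V(\DD)$.

The symmetric form $\int a\,\omega(W)\omega(\varphi)$ is coercive on $\Pi_nV(\DD)$, and the domain of its operator is contained in $H^2$. Indeed, for $W$ in that domain, $\Pi_n(a\omega(W))$ has Laplacian in $H^{-1}$. It is therefore the sum of an $H^1_0$ function and a harmonic polynomial. The operator $\Pi_n(1-a/\max a)$ is a strict contraction on $L^2$, and also on $H^1$ with the norm $\norm{\nabla\cdot}+C\norm\cdot$ for large $C$. By a Neumann series, $\omega(W)\in H^1$.

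Since $\tilde v^\perp\cdot W=(U-b)^\perp\cdot W$, there is no cubic term in the energy balance. The usual $L^2$ and $H^1$ estimates for the planar Navier-Stokes equations then give a solution on $[0,1]$ with $W\in C_tV\cap L^2_tH^2$ and $\partial_tW\in L^2_tL^2$. It satisfies
\begin{equation}\label{e:vort}
\partial_t\zeta+\Pi_n\dv(a\eta\zeta\tilde v)=\eps^2\Pi_n\Delta(a\zeta)\quad\text{in }L^2_tH^{-1}.
\end{equation}
This regularity justifies the computations below. All constants in them are independent of $n$, $\eps$ and $\delta$.

\smallskip\noindent\textbf{Step 3: the linear terms.} Write $[\,\cdot\,]=\eps^{-1/2}\norm\cdot$. Let $\gamma\le1$, $M\ge1$ and $\kappa\le\min\{1/4,c_1/4\}$ be positive constants to be chosen, and let $\tau(t)\in[0,\kappa]$ be absolutely continuous. Define
\begin{gather*}
\mu=y\,e^{\gamma(2-t)Y^2},\qquad A_k=(1+\kappa|k|)^2e^{\tau\ang k},\\
e_k^2=M[W_k]^2+[\mu\zeta_k]^2+\delta_k^2,\\
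d_k^2=e_k^2+[\eps\nabla W_k]^2+[\eps\mu\nabla\zeta_k]^2+[Y\mu\zeta_k]^2,
\end{gather*}
and, summing over $|k|\le n$,
\[
E^2=\sum A_k^2e_k^2,\qquad E_*^2=\sum\ang kA_k^2e_k^2,\qquad D^2=\sum A_k^2d_k^2 .
\]
We have $\delta\le E$ and $\sum A_k^2\delta_k^2\le C\delta^2$. By \eqref{e:b}, $E(0)^2\le CM\delta^2$. Moreover
\begin{equation}\label{e:mu}
\partial_t\mu=-\gamma Y^2\mu,\qquad\eps|\nabla\mu|\le C(\eps+\gamma Y\mu),
\end{equation}
with an absolute constant $C$. The inequality follows from $|\nabla\mu|\le2(1+4\gamma Y^2)\mu/y$ on treating $\gamma Y^2\le1$ and $\gamma Y^2>1$ separately.

Let $A$ be the multiplier with symbol $A_k$, and put $Z=A\zeta$. Then $A(a\zeta)=aZ+\mathcal CZ$, where
\[
(\mathcal CZ)_k=\sum_i\Big(\frac{A_k}{A_{k-i}}-1\Big)a_iZ_{k-i},\qquad\Big|\frac{A_k}{A_{k-i}}-1\Big|\le e^{3\kappa|i|}-1 .
\]
By Young's inequality $\mathcal C$ has norm at most $C\kappa$ on $L^2$ and on $H^1$, with any radial weight.

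We test \eqref{e:modelD} with $M\eps^{-1}A^2W$ and \eqref{e:vort} with $\eps^{-1}\mu^2A^2\zeta$. The second test function vanishes on $\partial\DD$, so no boundary condition on $\zeta$ is needed. We have $Z=\omega(AW)-\omega(Ab)$, and $[\eps\omega(Ab)]+[A\partial_tb]\le C\delta$ by \eqref{e:b}. The main viscous terms thus satisfy
\begin{align*}
\eps\int aZ\,\omega(AW)&\ge c[\eps\nabla AW]^2-C\delta^2,\\
\eps\int\nabla(aZ)\cdot\nabla(\mu^2Z)&\ge c[\eps\mu\nabla Z]^2-C[\eps Z\nabla\mu]^2-C[\mu Z]^2,
\end{align*}
and by \eqref{e:mu},
\[
[\eps Z\nabla\mu]^2\le C\big([\eps\nabla AW]^2+\delta^2+\gamma^2[Y\mu Z]^2\big).
\]
The terms containing $\mathcal C$ are at most $CM\kappa D^2$. The time derivative of $\mu$ contributes $\gamma[Y\mu Z]^2$ with a favorable sign.

The constants so far do not depend on $\gamma$, $M$ or $\kappa$. We first fix $\gamma$ small, to absorb $C\gamma^2[Y\mu Z]^2$. We next fix $M$ large, to absorb $C[\eps\nabla AW]^2$, and finally $\kappa$ small. From now on constants may depend on these choices. We obtain
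\begin{equation}\label{e:lin}
\frac12\frac d{dt}E^2-\tau'E_*^2+cD^2\le CE^2+\mathcal N,
\end{equation}
where
\[
\mathcal N=\frac M\eps\Big|\int a\eta\zeta\,\tilde v^\perp\cdot A^2W\Big|+\frac1\eps\Big|\int\dv(a\eta\zeta\tilde v)\,\mu^2A^2\zeta\Big| .
\]

\smallskip\noindent\textbf{Step 4: the nonlinear terms.} Only the region $r\ge1/2$ contributes to $\mathcal N$. In that region:
\begin{enumerate}
\item[(a)] $|W_k|+|\mu\zeta_k|\le Cd_k$;
\item[(b)] $|W_k^r/y|\le C|k|d_k$ and $[W_k^r/y]\le C|k|e_k$;
\item[(c)] $|(U-b)_k|+|(U-b)_k^r/y|+|U_k^r/y|\le C\delta_k$;
\item[(d)] $|\tilde v_k^r|\le C\eps(\delta_kY+|k|e_k)$.
\end{enumerate}
For (a), a single mode $\Phi$ that vanishes at $r=1$ satisfies
\[
|\Phi|^2\le2\int_r^1|\Phi||\partial_r\Phi|\le C[\Phi][\eps\nabla\Phi],
\]
and we use \eqref{e:mu} for $\Phi=\mu\zeta_k$. For (b), incompressibility gives $rW_k^r=\mathrm{i}k\int_r^1W_k^\vartheta$, and we apply (a) and Hardy's inequality. Item (c) follows from the bounds on $\psi_k$, which vanishes at $r=1$.

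For (d), write $w_k=\nabla^\perp\Phi$ with $\Phi=0$ on $\partial\DD$, so that $|w_k^r|=|k||\Phi|/r$. Since $|\zeta_k|$ is radial, the Green's function of the disk gives, for $r\ge1/2$,
\begin{align*}
|\Phi|&\le\int_0^1\log\frac1{\max\{r,r'\}}\,|\zeta_k|(r')\,r'dr'\le C\int_\DD y|\zeta_k|\\
&\le C\norm{e^{-\gamma Y^2}}\,\norm{\mu\zeta_k}\le C\eps e_k .
\end{align*}
Together with (c) this proves (d).

Each of the two products in $\tilde v^\perp\cdot W=\tilde v^rW^\vartheta-\tilde v^\vartheta W^r$ contains a radial component, and
\[
\dv(a\eta\zeta\tilde v)=\zeta\,\tilde v\cdot\nabla(a\eta)+a\eta\big(r^{-1}\tilde v^\vartheta\partial_\vartheta\zeta+\tilde v^r\partial_r\zeta\big).
\]
Expanding in modes and using $y\le\mu$, we find
\[
\mathcal N\le C\sum_{i+j+l=k}e^{-c_1|i|}A_k^2\,(I_{jlk}+J_{jlk}),
\]
where $|j|,|l|,|k|\le n$ and
\begin{align*}
I_{jlk}&=\frac1\eps\int_{r>1/2}|\mu\zeta_l|\Big(\frac{|\tilde v_j^r|}y|W_k|+|\tilde v_j|\frac{|W_k^r|}y+\ang l|\tilde v_j||\mu\zeta_k|\Big),\\
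J_{jlk}&=\frac1\eps\int_{r>1/2}|\tilde v_j^r|\,|\mu\nabla\zeta_l|\,|\mu\zeta_k| .
\end{align*}
In $I_{jlk}$ split $\tilde v_j=(U-b)_j+W_j$. By (b) and (c), the first part contributes at most $C(\ang l+\ang k)\delta_je_le_k$. In the second part we may put either the factor of index $j$ or the factor of index $l$ in $L^\infty$, by (a) and (b), and the other two in $L^2$. For $J_{jlk}$ we use (d). Since $\delta_j\le e_j\le d_j$,
\begin{align*}
I_{jlk}&\le C(\ang j+\ang l+\ang k)\min\{e_jd_l,\,d_je_l\}\,e_k,\\
J_{jlk}&\le C\big(\delta_jd_ld_k+\ang je_jd_le_k\big).
\end{align*}
We have $\ang k\le\ang i(\ang j+\ang l)$. Using also the symmetry between $j$ and $l$,
\[
\mathcal N\le C\sum_{i+j+l=k}\ang ie^{-c_1|i|}A_k^2\big(\ang je_jd_le_k+\delta_jd_ld_k\big).
\]

Put $s_{jl}=\ang j^{-1}+\ang l^{-1}\le2$. Then $\ang k/(\ang j\ang l)\le\ang is_{jl}$, and
\[
A_k\le Ce^{\kappa|i|}\Big(\frac{\ang k}{\ang j\ang l}\Big)^2A_jA_l .
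\]
These two inequalities imply
\[
\Big(1+\frac{\ang j^{1/2}}{\ang k^{1/2}}\Big)A_k\le C\ang i^2e^{\kappa|i|}s_{jl}A_jA_l .
\]
Since $\ang j^{-1}\in\ell^2$, the inequalities of Young and Cauchy-Schwarz give
\[
\sum_{j,l}s_{jl}\,x_j\,x'_l\,x''_{i+j+l}\le C\norm x_{\ell^2}\norm{x'}_{\ell^2}\norm{x''}_{\ell^2}
\]
for nonnegative sequences, uniformly in $i$. Summing over $i$, we conclude that
\begin{equation}\label{e:nonlin}
\mathcal N\le C_1DE_*^2+C\delta D^2 .
\end{equation}

\smallskip\noindent\textbf{Step 5: conclusion.} Define $\tau$ by $\tau'=-C_1D$, $\tau(0)=\kappa$. This equation is solvable because $D$ is locally Lipschitz in $\tau$, with a constant in $L^2_t$. If $\delta_*$ is small, then as long as $\tau\ge0$, \eqref{e:lin} and \eqref{e:nonlin} give
\[
E(t)^2+\int_0^tD^2\le C\delta^2 .
\]
Hence $\tau\ge\kappa-C\delta>0$, and this bound holds up to $t=1$.

The first estimate of the proposition follows, with \eqref{e:b}. So does the third, because $\mu\ge ce^{c/\eps^2}$ for $r\le3/4$. For the same reason $\norm{\nabla\zeta}_{L^2(r<3/4)}\le CD$. Interior regularity for $\Delta w=\nabla^\perp\zeta$ then gives $|w|\le CD$ for $r\le1/2$. For $r\ge1/2$ we have $|w|\le C\sum d_k\le CD$ by (a) and \eqref{e:b}. This proves the second estimate.

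Finally let $n\to\infty$. For each smooth test field $\varphi$ with finitely many modes, $\frac d{dt}\int w\cdot\varphi$ is bounded in $L^2_t$. So a subsequence of the $W$ converges weakly in $L^2_tV$, strongly in $L^2_tL^2$, and weakly in $L^2$ at each time. The limit solves \eqref{e:modelD} and obeys the three estimates. It has $w(0)=0$ because $\norm{b^{\eps/n}(0)}\to0$. It is continuous in $H(\DD)$ because $\partial_tW\in L^2_tV'+L^1_tL^2$.
\end{proof}

\section{Transport of the interior vorticity}\label{S:Transport}

\noindent Assume the hypotheses of Theorem~\ref{T:Lp}. Extend $v$ by zero to $\R^2$, and let $\xi$ solve the linear problem
\begin{equation}\label{e:xi}
\partial_t\xi+v\cdot\nabla\xi=\nu\Delta\xi\ \text{ in }\R^2,\qquad\xi(0)=\omega_0 .
\end{equation}
The drift is divergence-free and lies in $L^4_{t,x}$. So there is a unique solution in $C_tL^2\cap L^2_tH^1$. It has integral $m$, and $\norm{\xi(t)}_{L^q}\le\norm{\omega_0}_{L^q}$ for $1\le q\le p$. Let $u^*=K*\xi$, which is uniformly bounded because $p>2$. We show that, apart from a boundary layer, $v$ is the flow induced by $\xi$.

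\begin{prop}\label{P:Structure}
For all sufficiently large $R$,
\[
\sup_{t\le T}\Big(\norm{v-P_Ru^*}^2+\norm\xi^2_{L^2(\R^2\setminus\Omega_R)}\Big)+\nu\int_0^T\norm{\nabla v}^2_{L^2(\Gamma_R(1))}\le C\nu^{1/2}R^{-1}.
\]
\end{prop}

\begin{proof}
In this proof we replace $v$ and $\xi$ by $(T/R)v(Tt,Rx)$ and $T\xi(Tt,Rx)$. The domain becomes $\Omega$, the time interval $[0,1]$, and the viscosity $\eps^2=\nu T/R^2$. Thus $\eps\le C/R$, and $\norm\xi_{L^q}\le CR^{-2/q}$ for $1\le q\le p$. For large $R$, $\xi(0)$ is supported in $\{r<1/16\}$.

Let $G$ be the inverse of the Dirichlet Laplacian on $\Omega$. Its kernel satisfies $|\nabla_xG(x,x')|\le C/|x-x'|$. Put
\[
\chi_0=\chi(8r),\qquad\psi=G(\chi_0\xi),\qquad U=\nabla^\perp\psi .
\]
Splitting the integral for $U$ at $|x-x'|=1/R$ and using $p>2$ gives $\norm U_{L^\infty}\le C/R$. Since $v(0)=U(0)$, the energy inequality gives $\norm{v}\le C/R$. For $r(x)\ge1/3$, testing \eqref{e:xi} with $\chi_0G(x,\cdot)$ shows that
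\[
|\psi|+|\partial_t\psi|\le C\big(\norm\xi_{L^1}+\norm\xi_{L^2}\norm v\big)\le CR^{-2}=:\delta .
\]
Let $w$, $\zeta$ and $\tilde v=U+w$ be given by Proposition~\ref{P:Layer}. Then
\begin{equation}\label{e:vtilde}
\int_0^1\norm{\tilde v}_{L^\infty}^2\le CR^{-2}.
\end{equation}
The remainder $z=v-\tilde v$ lies in $C_tH\cap L^2_tV$, and $z(0)=0$. Let $X(t)$ be the norm of $\xi(t)$ in $L^2(\R^2\setminus\{r<1/8\})$. We show that $z$ and $X$ are exponentially small.

For $\varphi=\nabla^\perp\Phi$ with $\Phi\in H^2_0(\Omega)$, $(NS)$ reads
\[
\frac d{dt}\int v\cdot\varphi+\int\omega(v)\big(v^\perp\cdot\varphi+\eps^2\omega(\varphi)\big)=0 .
\]
Testing \eqref{e:xi} with $\chi_0\Phi$ gives
\[
\frac d{dt}\int U\cdot\varphi+\int\omega(U)\big(v^\perp\cdot\varphi+\eps^2\omega(\varphi)\big)=-S(\varphi),
\]
where
\[
S(\varphi)=\int\xi\,\big(\Phi\,v\cdot\nabla\chi_0+2\eps^2\nabla\chi_0\cdot\nabla\Phi+\eps^2\Phi\Delta\chi_0\big).
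\]
Note that $|S(\varphi)|\le CX\norm\Phi_{H^2}\le CX\norm{\nabla\varphi}$. We subtract the second equation and \eqref{e:model} from the first. Since $\partial_tz\in L^2_tV'+L^1_tL^2$, we may take $\varphi=z$. Using $v^\perp\cdot z=\tilde v^\perp\cdot z$, we get
\[
\frac12\frac d{dt}\norm z^2+\eps^2\norm{\nabla z}^2=S(z)-\int\big(\omega(z)+(1-\eta)\zeta\big)\,\tilde v^\perp\cdot z .
\]
No derivative of $U$ appears here, which is why $L^p$ vorticity is enough. It follows that
\begin{equation}\label{e:z}
\frac d{dt}\norm z^2+\eps^2\norm{\nabla z}^2\le C\eps^{-2}\big(\norm{\tilde v}^2_{L^\infty}\norm z^2+X^2\big)+Ce^{-c/\eps^2}.
\end{equation}

Let $[0,t_*]\subset[0,1]$ be the largest interval on which $\norm z\le\eps^3$. Fix a Lipschitz function $\Theta\colon\R^2\to[0,1]$ that equals $0$ on $\{r\le1/16\}$ and $1$ off $\{r<1/8\}$. For $0<\lambda\le1$ put $Q=e^{\lambda\Theta/\eps^2}\xi$. With norms of $Q$ taken over $\R^2$, \eqref{e:xi} gives
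\[
\frac12\frac d{dt}\norm Q^2+\eps^2\norm{\nabla Q}^2=\eps^{-2}\int\big(\lambda\,v\cdot\nabla\Theta+\lambda^2|\nabla\Theta|^2\big)Q^2 .
\]
We write $v=\tilde v+z$ in $\Omega$. By Ladyzhenskaya's inequality, $\int|z|Q^2\le C\norm z\norm Q\norm{\nabla Q}$. Therefore
\[
\frac d{dt}\norm Q^2\le C\big(\eps^{-2}\lambda\norm{\tilde v}_{L^\infty}+\eps^{-2}\lambda^2+\eps^{-6}\norm z^2\big)\norm Q^2 .
\]
Now $Q(0)=\xi(0)$ and $X\le e^{-\lambda/\eps^2}\norm Q$. If we fix $\lambda$ small and take $R$ large, \eqref{e:vtilde} gives
\[
X^2\le C\exp\big(\eps^{-2}(-2\lambda+C\lambda R^{-1}+C\lambda^2)\big)\le Ce^{-\lambda/\eps^2}\quad\text{on }[0,t_*].
\]
We insert this in \eqref{e:z} and use \eqref{e:vtilde} again. For $t\le t_*$ and large $R$,
\[
\norm{z(t)}^2+\eps^2\int_0^t\norm{\nabla z}^2\le C\eps^{-2}\exp\big(\eps^{-2}(CR^{-2}-c)\big)\le Ce^{-c/(2\eps^2)}.
\]
Since $\eps\le C/R$, this is less than $\eps^6/2$ for large $R$. Hence $t_*=1$.

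The exponentially small quantities above are all $O(\eps^5)$, and so $O(\eps R^{-4})$. The projection of $K*\xi$ onto $H(\Omega)$ is $\nabla^\perp G\xi$, and
\[
v-\nabla^\perp G\xi=w+z-\nabla^\perp G\big((1-\chi_0)\xi\big).
\]
The last term has norm at most $CX$. Also $|\nabla U|\le C\delta$ for $r\ge1/2$. With Proposition~\ref{P:Layer} we obtain
\[
\sup_{t\le1}\big(\norm{v-\nabla^\perp G\xi}^2+X^2\big)+\eps^2\int_0^1\norm{\nabla v}^2_{L^2(r>1/2)}\le C\eps R^{-4}.
\]
Returning to the original variables multiplies the first and last terms by $R^4/T^2$, and $X^2$ by $R^2/T^2$. As $\eps=(\nu T)^{1/2}/R$, the proposition follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:Lp}}]
The bound on $\nabla_xG$ is invariant under dilation, so $\norm{P_Ru^*}_{L^\infty}\le C$. With Proposition~\ref{P:Structure} this gives $\norm{v\xi}_{L^1}\le C$. The inequality $\partial_t|\xi|+\dv(v|\xi|)\le\nu\Delta|\xi|$ then yields $\int(1+|x|^2)^{1/2}|\xi|\le C$.

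It follows that the Fourier transforms $\hat\xi(t,k)$ are uniformly Lipschitz in $k$, with $\hat\xi(t,0)=m$. By \eqref{e:xi} they are uniformly Lipschitz in $t$ for bounded $k$. Along a subsequence they converge locally uniformly to the transform of some $\omega\in L^\infty([0,T];L^1\cap L^p)$. Let $u=K*\omega$. Then
\[
\sup_{t\le T}\norm{u^*-u}_{L^2(\R^2)}^2=C\sup_{t\le T}\int\frac{|\hat\xi-\hat\omega|^2}{|k|^2}\,dk\to0,
\]
because the integrand is bounded near $k=0$ and $\hat\xi-\hat\omega$ is bounded in $L^2$. The same reasoning shows that $u-m\sigma\in C([0,T];L^2(\R^2))$. By Proposition~\ref{P:Structure},
\[
\sup_{t\le T}\norm{v-P_Ru}\to0,
\]
whether $R$ is fixed or tends to infinity.

Suppose that $R\to\infty$. The fields $u(t)-m\sigma$ form a compact set of divergence-free fields in $L^2(\R^2)$, and compactly supported divergence-free fields are dense among all divergence-free ones. By \eqref{e:Psigma}, $\sup_t\norm{\bar u-P_Ru}\to0$, and so $\Err\to0$. In particular $v\to u$ in $L^\infty_tL^2_{loc}$. Since $\xi\to\omega$ weakly in $L^2_{t,x}$, we can pass to the limit in \eqref{e:xi}. We get $\partial_t\omega+\dv(u\omega)=0$ with $\omega(0)=\omega_0$, which proves (1).

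If $R$ is fixed, the limit $P_Ru$ has vorticity $\omega$ in $\Omega_R$, and the same passage to the limit proves (2). For $p=\infty$ the limits are unique by Yudovich's theorem \cite{Y}; see also \cite{C98}.
\end{proof}

\begin{proof}[\textbf{End of the proof of Theorem~\ref{T:Sharp}}]
Let $m\ne0$ and let $\Omega$ be a disk centered at the origin, so that $\bar u=u$. Proposition~\ref{P:Structure} gives \eqref{e:diss}. The lower bound on $\Err$ therefore follows from Lemmas~\ref{L:LowR}, \ref{L:Lownu} and~\ref{L:LowBL}.

For the upper bound put $W=u^*-u$ and $\Lambda'=\nu^{1/4}R^{-1/2}+R^{-\alpha}$, and take norms of $W$ over $\R^2$. By Propositions~\ref{P:Structure} and~\ref{P:Approx}(4),
\begin{equation}\label{e:vu}
\norm{v-u}_{L^2(\Omega_R)}\le\norm{v-P_Ru^*}+\norm{P_RW}+\norm{P_Ru-u}\le C\Lambda'+\norm W .
\end{equation}
By \eqref{e:xi}, $u^*$ solves the Navier-Stokes equations in the plane with initial velocity $u_0$ and force $\xi(u^*-v)^\perp$. Both $\xi$ and $u^*$ are bounded. So the force has $L^2$ norm at most $C(\Lambda'+\norm W)$, by \eqref{e:vu} inside $\Omega_R$ and by Proposition~\ref{P:Structure} outside. We have $W(0)=0$ and $\partial_tW,\nabla W\in L^2_{t,x}$, and the energy estimate in the plane gives
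\[
\frac12\frac d{dt}\norm W^2\le\norm{\nabla u}_{L^\infty}\norm W^2+\big(\nu\norm{\Delta u}_{L^2}+C\Lambda'+C\norm W\big)\norm W .
\]
Hence $\norm W\le C(\nu+\Lambda')$, and \eqref{e:vu} completes the proof.
\end{proof}

\section{Comments and conclusions}\label{S:Comments}

\noindent As a first comment, in Cases I and III the approximate solution vanishes outside $B_{2R}$. Theorem~\ref{T:Upper}(1) therefore holds with a single constant for all bounded domains containing $B_{4R}$, whether or not they are dilates of one another.

In Case II no choice of initial velocity avoids the image flow. By Proposition~\ref{P:Approx}(4), the distance from $u(t)$ to the whole space $H(\Omega_R)$ is $|m|\norm h_{L^2(\Omega)}+O(R^{-1})$. Two questions about rates remain in this case. We have not determined the exact order of $\Err$ when the impulse vanishes and the domain is not a centered disk. Nor do we know whether the exponents in Theorem~\ref{T:Upper}(2), which come from the Koebe distortion theorem, are optimal over all simply connected domains.

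Finally, Theorem~\ref{T:Lp} uses both of its hypotheses. Analyticity of the boundary makes the slip velocity analytic, which keeps the vorticity created at the boundary close to it. The condition $p>2$ bounds the speed at which the interior vorticity can travel outward. We leave open the case of unbounded vorticity in a domain that is merely smooth, and the case $p\le2$.

\end{document}
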